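\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,top=3cm,bottom=3cm,right=2.5cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vspan}{span}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
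\newtheorem{remark}[lemma]{Remark}

\title[Pseudoconcave balls]{Concave holomorphic fillings of\\ higher-dimensional spheres by balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-K\"ahler complex manifold, concave filling, torus fibration}
\subjclass[2020]{32F10, 32Q55, 32V40, 57R17}

\begin{document}

\begin{abstract}
We show that the closed $2n$-ball carries a non-K\"ahler complex structure with strictly pseudoconcave boundary for every odd $n\geq 3$, and also for $n=4$ and $n=6$. The case $n=4$ rests on the construction of a $3$-connected compact complex fourfold. In the remaining even dimensions, we make all Levi eigenvalues negative except possibly one.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KZ23}, Kasuya and Zuddas found a complex structure on the closed $4$-ball which contains compact holomorphic curves and has strictly pseudoconcave boundary. Their ball is cut out of one of the complex surfaces diffeomorphic to $\R^4$ built in \cite{DKZ17}, and it is bounded by an overtwisted contact sphere. As they observe, an overtwisted concave boundary cannot occur in complex dimension $n\geq3$. In those dimensions Rossi's theorem \cite{Ro65} closes up every compact strictly pseudoconcave manifold to a compact complex space.

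Here we show that pseudoconcave balls containing compact curves exist nevertheless in infinitely many dimensions. We use the terminology of \cite{DKZ17}.

\begin{definition}
A complex manifold is of \emph{Calabi-Eckmann type} if it receives a null-homotopic holomorphic immersion from a closed complex manifold of positive dimension.
\end{definition}

Such a manifold has no K\"ahler metric. We compute Levi forms with defining functions that are negative inside. Thus the boundary of a complex $n$-manifold is strictly pseudoconcave when all of its $n-1$ Levi eigenvalues are negative.

\begin{mainthm}
Let $n\geq3$.
\begin{enumerate}
\item If $n$ is odd, or $n=4$, or $n=6$, then $B^{2n}$ carries a complex structure of Calabi-Eckmann type whose boundary is strictly pseudoconcave. The contact structure induced on $S^{2n-1}$ is Stein fillable, and so it is not overtwisted. It can be chosen to be the standard one if and only if $n=3$.
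\item For every even $n$, the ball $B^{2n}$ carries a complex structure of Calabi-Eckmann type whose boundary has at least $n-2$ negative Levi eigenvalues at each point.
\end{enumerate}
\end{mainthm}

Together with \cite{KZ23}, this gives strictly pseudoconcave balls in every complex dimension from two to seven, and in every odd dimension beyond.

We find the balls of part (1) inside closed $(n-1)$-connected complex $n$-manifolds. By theorems of Smale and Eliashberg, such a manifold is the union of a ball and a Stein domain (Lemma \ref{key}). For odd $n$ the manifolds $S^n\times S^n$ of Calabi and Eckmann \cite{CE53} are available, so this case is a short combination of classical results. For even $n$ the closed manifold must have positive Euler characteristic, and most of our work goes into producing one.

\begin{theorem}\label{closed}
There is a $3$-connected closed complex $4$-manifold $X_4$, with $b_4(X_4)=4$. The same construction, one dimension lower, gives a closed complex $3$-manifold $X_3$ homotopy equivalent to $S^6$. Both contain smooth rational curves.
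\end{theorem}

Here and below, a complex $n$-manifold has complex dimension $n$. The manifolds $X_3$ and $X_4$ fiber over $\CP^1$ in complex tori, with six and five singular fibers respectively. We first choose the monodromy so that the homology cancels below the middle dimension, and then we realize it by holomorphic periods. For $n=6$ we use $X_3\times X_3$. We know of no earlier $3$-connected closed complex $4$-manifold, nor of an earlier strictly pseudoconcave ball with $n\geq4$.

\begin{remark}
For even $n\geq8$ we have not been able to make the last eigenvalue negative, and we leave that case open. By Lemma \ref{key}, it would follow from the existence of a closed $(n-1)$-connected complex $n$-manifold containing a smooth compact curve.
\end{remark}

In complex dimension two, Kasuya and Zuddas \cite{KZ20} went on to prove that every closed connected co-oriented contact $3$-manifold has a concave holomorphic filling. Gompf \cite{Go13} had shown that every closed simply connected complex surface contains a contractible domain with pseudoconcave boundary. Lemma \ref{key} is a higher-dimensional counterpart of his result.

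The first complex structure on $S^6$ is due to Alp\"oge and Claude \cite{AC26}; see also Engel \cite{En26}, Liu and Rollenske \cite{LR26}, and Viaclovsky \cite{Vi26a}. The case $n=3$ of the Main Theorem can be read off from it by deleting a coordinate ball, and we claim no novelty for the existence of $X_3$. We include $X_3$ because it costs no extra work and keeps the case $n=6$ self-contained.

From \cite{AC26} comes the idea of cancelling the homology of a family of non-algebraic tori over $\CP^1$ that has a maximal toric degeneration. The local models are Mumford's \cite{Mu72}; compare also Yang \cite{Ya26}. To obtain the periods we graft twistor curves. Grafting as a way to prove Runge-type theorems goes back to Donaldson \cite{Do93} and Gournay \cite{Gou12}. Viaclovsky \cite{Vi26b} attaches twistor conics to period maps to get new complex structures on $S^6$, and a twistor family also underlies the complex structure on $T^2\times S^4$ of Gao, Tang and Yan \cite{GTY26}.

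Section \ref{local} describes the neighborhoods of the singular fibers. In Section \ref{fibr} we construct $X_3$ and $X_4$, and in Section \ref{topo} we compute their homology and prove Theorem \ref{closed}. Section \ref{final} passes from closed manifolds to balls and concludes the proof of the Main Theorem.

\section{The local models}\label{local}

We write $B^2(a)=\{z\in\C \mid |z|\leq a\}$ and $\Delta=B^2(1/2)$. The standard basis vectors of $\R^r$ and $\C^g$ are denoted by $u_1,u_2,\dots$, and exponentials of vectors are taken componentwise. In Sections \ref{local}--\ref{topo} the integer $g$, which will be the complex dimension of the fibers, is $2$ or $3$.

Let $1\leq r\leq g$. Triangulate $\R^r$ by the simplices $\sigma(v,\pi)$ with vertices
$$v,\quad v+u_{\pi(1)},\quad \dots,\quad v+u_{\pi(1)}+\dots+u_{\pi(r)},$$
where $v\in\Z^r$ and $\pi$ is a permutation. Place this triangulation at height one in $\R^r\times\R$. The cones over its simplices form a fan, which defines a smooth toric variety $Y_r$, locally of finite type. We refer to \cite{Fu93} for toric geometry.

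Let $(z_1,\dots,z_r,s)$ be the coordinates on the open orbit. The function $s$ extends to $Y_r$, and it is the product of the coordinates in each maximal chart $\C^{r+1}$. The orbits in $\{s=0\}$ correspond to the simplices $\sigma$ of the triangulation, the orbit $O_\sigma$ having complex dimension $r-\dim\sigma$.

Put
$$\widetilde N_r=\{|s|\leq 1/2\}\subset Y_r\times(\C^*)^{g-r},$$
with coordinates $z_{r+1},\dots,z_g$ on the second factor. The group $(\C^*)^g$ acts on $\widetilde N_r$ by multiplying the $z_a$. Set
$$\tau_a=\frac{\log s}{2\pi i}\quad\text{for } a\leq r,\qquad \tau_a=i\quad\text{for } a>r,$$
and let $\kappa_a$ be the map that multiplies $z_a$ by $\exp(2\pi i\tau_a)$. For $a\leq r$ it is induced by the translation of the triangulation by $u_a$. So all the $\kappa_a$ are automorphisms of $\widetilde N_r$, and they commute with each other and with $(\C^*)^g$.

They generate a free and properly discontinuous action of $\Z^g$ with compact quotient $N_r$. Indeed, $Y_1/\Z$ over $\Delta$ is Kodaira's elliptic fibration with one nodal fiber \cite{Ko63}. Since our triangulation subdivides the unit cubes, there is a proper equivariant map from $Y_r$ to the fiber product of $r$ copies of $Y_1$ over the $s$-line, and the claim follows.

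The compact torus $(S^1)^g$ acts on $N_r$ with $g!$ fixed points if $r=g$, and with none otherwise. Hence
\begin{equation}\label{euler}
\chi(N_g)=g!,\qquad \chi(N_r)=0\quad\text{for } r<g.
\end{equation}

\begin{lemma}\label{perturb}
There is $\epsilon>0$ with the following property. Let $\beta_1,\dots,\beta_g\colon\Delta\to\C^g$ be holomorphic, with $|\beta_a|<\epsilon$. Then the automorphisms $\kappa_a'=\exp(2\pi i\beta_a(s))\,\kappa_a$ generate a free and properly discontinuous action of $\Z^g$ on $\widetilde N_r$, and the quotient $N_r(\beta)$ is diffeomorphic to $N_r$ over $\Delta$.
\end{lemma}

\begin{proof}
A partition of unity gives a smooth map $\mu\colon\widetilde N_r\to\R^g$ with $\mu\circ\kappa_a=\mu+u_a$. Its derivatives along the action of $(\C^*)^g$ descend to the compact manifold $N_r$. So there is a constant $L$ such that $|\mu(\exp(2\pi i\zeta)\,p)-\mu(p)|\leq L|\zeta|$ for all $p$ and all $\zeta\in\C^g$. Define
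$$\Theta(p)=\exp\Big(2\pi i\sum_a\mu_a(p)\,\beta_a(s)\Big)\,p.$$
This map preserves $s$, and $\Theta\circ\kappa_a=\kappa_a'\circ\Theta$. The solutions of $\Theta(p)=q$ correspond, through $x=\mu(p)$, to the fixed points of the map
$$\R^g\to\R^g,\qquad x\mapsto\mu\Big(\exp\Big(-2\pi i\sum_a x_a\beta_a(s)\Big)\,q\Big).$$
If $gL\epsilon<1$, this is a contraction depending smoothly on $q$. Then $\Theta$ is a diffeomorphism which conjugates the two actions.
\end{proof}

The fiber of $N_r(\beta)$ over $s\neq0$ is the quotient of $\C^g$ by the lattice generated by
\begin{equation}\label{lattice}
u_a,\qquad \tau_au_a+\beta_a(s)\qquad(a=1,\dots,g).
\end{equation}
The zero section $z=(1,\dots,1)$ extends over $s=0$, in the chart of the vertex $0\in\Z^r$.

The manifold $N_g(\beta)$ contains a smooth rational curve. To see this, let $\sigma$ be a common facet of two simplices $\sigma(0,\pi)$ and $\sigma(0,\pi')$. The closure of $O_\sigma$ is a copy of $\CP^1$ consisting of three orbits. The group $\Z^g$ permutes the orbits in $\{s=0\}$ freely, and these three are inequivalent. So the curve embeds in the quotient.

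\begin{lemma}\label{homology}
Let $\Sigma\subset N_r$ be the fiber over $s=1/2$. With coefficients in any field $\kk$, we have $H_j(N_r,\Sigma)=0$ for $j\leq1$, and
$$\dim H_2(N_r,\Sigma)\leq r,\qquad \dim H_3(N_r,\Sigma)\leq r(2g-r-1).$$
\end{lemma}

\begin{proof}
The pair is the product of a real torus of dimension $2g-2r$ with the pair $(N,\Sigma')$ obtained from $Y_r$ alone. By the K\"unneth formula, it is enough to prove that $H_j(N,\Sigma')$ vanishes for $j\leq1$ and has dimension at most $r$ for $j=2$ and at most $r(r-1)$ for $j=3$.

We may replace $N$ by $N_+=s^{-1}([0,1/2])$. In fact $N-N_+$ is homeomorphic to $\Sigma'\times(0,1/2]\times(0,2\pi)$, whose compactly supported cohomology is zero.

Let $Q\subset N_+$ be the image of the part of $Y_r$ with real non-negative coordinates \cite[Section 4.1]{Fu93}. It is a compact manifold with corners. The subset $Q_0=Q\cap\{s=0\}$ is a real $r$-torus, and the orbits cut out on it the cell decomposition dual to the triangulation of $\R^r/\Z^r$.

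The torus $\T=(S^1)^r$ acts on $N_+$, and each orbit meets $Q$ exactly once. The action is free where $s>0$. On $O_\sigma$ the stabilizer is the subtorus $\T_\sigma$ whose lattice $L_\sigma\subset\Z^r$ is spanned by the edges of $\sigma$.

Patch together the vector fields $\sum_j\partial/\partial x_j$ of the charts $[0,\infty)^{r+1}$. The result is a vector field on $Q$ which points strictly inward along every face of $Q_0$, and along which $s$ increases where $s>0$. Its flow gives a homeomorphism $Q\cong Q_0\times[0,1]$. Therefore $N_+$ is the mapping cylinder of the quotient map on $\Sigma'\cong Q_0\times\T$ that divides $\T$ by $\T_\sigma$ over the open cell dual to $\sigma$.

Now filter $(N_+,\Sigma')$ by the skeleta of $Q_0$. Since $H_*(\T)\to H_*(\T/\T_\sigma)$ is onto, the spectral sequence starts with
$$E^1_{p,\,q+1}=\bigoplus_{\dim\sigma=r-p}K_q(\sigma),\qquad
K_q(\sigma)=\ker\big(\ext^q\kk^r\to\ext^q(\kk^r/(L_\sigma\otimes\kk))\big),$$
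where the simplices are counted up to translation, and with $E^1_{p,0}=0$. The connecting homomorphism of the pair embeds this row in the cellular chain complex of $Q_0$ with coefficients in $\ext^q\kk^r$. That complex is the complex of periodic simplicial cochains on $\R^r$. Let $h_p(K_q)$ be the dimension of the $p$-th homology of the row. Since $K_0=0$, we get $H_j(N_+,\Sigma')=0$ for $j\leq1$ and
$$\dim H_2(N_+,\Sigma')\leq h_0(K_1),\qquad \dim H_3(N_+,\Sigma')\leq h_1(K_1)+h_0(K_2).$$

If $\dim\sigma\geq r-1$, then $K_2(\sigma)=\ext^2\kk^r$. As $Q_0$ is connected, $h_0(K_2)=\binom r2$.

Next, $K_1(\sigma)=L_\sigma\otimes\kk$. The zeroth homology of this row is generated by the classes $[\pi,u_a]$ of the vectors $u_a$ placed on the simplices $\sigma(0,\pi)$. Think of $\pi$ as a word in the letters $1,\dots,r$. Suppose that $\pi'$ is obtained from $\pi$ by swapping two adjacent letters different from $a$, or by moving a first letter different from $a$ to the end. Then, up to translation, the two simplices share a facet whose lattice contains $u_a$, and so $[\pi,u_a]=[\pi',u_a]$. These moves connect all words, since we can bring $a$ to the front and then permute the other letters. Hence $h_0(K_1)\leq r$.

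It remains to show that $h_1(K_1)\leq\binom r2$. This is clear for $r=1$, because $K_1$ vanishes on vertices. Let $r\geq2$. Up to translation, the edges are the vectors $u_I=\sum_{a\in I}u_a$ with $\emptyset\neq I\subset J=\{1,\dots,r\}$. A cycle of degree $r-1$ is a simplicial cocycle whose value on each edge $u_I$ is a multiple $c_Iu_I$. For $I\neq J$ the cocycle condition
$$c_Iu_I+c_{J-I}u_{J-I}=c_Ju_J$$
forces $c_I=c_J$. So $h_{r-1}(K_1)\leq1$, which settles $r=2$.

For $r=3$ there are $6$ tetrahedra, $12$ triangles and $7$ edges up to translation. The row has Euler characteristic $6\cdot3-12\cdot2+7=1$. Therefore $h_1(K_1)=h_0(K_1)+h_2(K_1)-1\leq3$.
\end{proof}

\section{The holomorphic torus fibrations}\label{fibr}

We begin with the monodromy. Let $\Lambda=\Z^{2g}$, with basis $e_0,\dots,e_{2g-1}$. Let $E_{ab}$ be the endomorphism that sends $e_b$ to $e_a$ and kills the other basis vectors. Consider the cyclically indexed sequence
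$$(M_1,\dots,M_m)=\begin{cases}
(E_{12},\ E_{30},\ E_{31},\ 0,\ E_{23},\ 0), & g=2,\ m=6,\\
(E_{12},\ E_{34}+E_{50},\ E_{51},\ E_{23},\ E_{45}), & g=3,\ m=5.
\end{cases}$$
In both cases $M_i^2=M_iM_{i+1}=M_{i+1}M_i=0$. Put
$$x_i=1+M_i,\qquad T_i=x_ix_{i+1}^{-1}=1+M_i-M_{i+1}.$$
Then $T_1\cdots T_m=1$ and $(T_i-1)^2=0$. The image of $T_i-1$ is spanned by $r_i$ of the basis vectors, where
\begin{equation}\label{ranks}
(r_1,\dots,r_m)=(2,1,1,1,1,1)\ \text{ if } g=2,\qquad (r_1,\dots,r_m)=(3,2,2,2,2)\ \text{ if } g=3.
\end{equation}

\begin{lemma}\label{group}
The $T_i$ generate the group $\Gamma\cong\Z^{2g-1}\rtimes\SL(2g-1,\Z)$ of all elements of $\SL(\Lambda)$ that preserve the $e_0$-coordinate.
\end{lemma}

\begin{proof}
The group $\Gamma$ is generated by the matrices $1+E_{ab}$ with $a\neq0$ and $a\neq b$. For distinct indices we have
\begin{equation}\label{steinberg}
[1+E_{ac},1+E_{cb}]=1+E_{ab},
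\end{equation}
so $\Gamma$ is perfect.

The $x_i$ generate $\Gamma$. For $g=2$ this follows at once from \eqref{steinberg}. For $g=3$ we compute
$$[x_4,x_2]=1+E_{24},\qquad [x_5,x_3]=1+E_{41},\qquad [x_2,1+E_{41}]=1+E_{31}.$$
Together with $x_1,x_3,x_4,x_5$ and \eqref{steinberg}, these give all $1+E_{ab}$ with distinct $a,b\geq1$. Then $x_2$ gives $1+E_{50}$, and \eqref{steinberg} gives the remaining generators.

Let $H$ be the subgroup generated by the elements $T_i=x_ix_{i+1}^{-1}=x_{i+1}^{-1}x_i$. It contains $x_jx_i^{-1}$ and $x_j^{-1}x_i$ for all $i,j$. Since $x_i$ commutes with $T_i$, conjugating $T_i$ by $x_j^{\pm1}$ is the same as conjugating it by $x_j^{\pm1}x_i^{\mp1}\in H$. So $H$ is normal in $\Gamma$. All the $x_i$ have the same image in $\Gamma/H$. Thus $\Gamma/H$ is cyclic and perfect, that is, trivial.
\end{proof}

For each $i$, choose a basis $\delta_1,\gamma_1,\dots,\delta_g,\gamma_g$ of $\Lambda$ such that $T_i\gamma_a=\gamma_a+\delta_a$ for $a\leq r_i$, and $T_i$ fixes the other basis vectors. We leave the dependence on $i$ out of the notation. Orient $\Lambda_\R$ by the basis chosen for $i=1$. For $i>1$ we have $r_i<g$, so we may change the sign of $\gamma_g$. Hence we can assume that all these bases are positive.

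Let $\cD$ be the set of complex $g$-planes $F\subset\Lambda_\C$ such that $\Lambda_\R\to\Lambda_\C/F$ is an orientation-preserving isomorphism. It is an open subset of the Grassmannian on which $\GL^+(\Lambda_\R)$ acts transitively, so it is connected. Each $F\in\cD$ defines a complex torus $\Lambda_\C/(F+\Lambda)$.

Let $t$ be the coordinate on $\C\subset\CP^1$. Choose disjoint round closed disks $\Delta_0,\dots,\Delta_m$, with $\Delta_0$ centered at $\infty$. For $i\geq1$, identify $\Delta_i$ with $\Delta$ by an affine coordinate $s$, and call its center $t_i$. Join a base point $t_*\in\partial\Delta_0$ to the points $s=1/2$ of these disks by arcs that are otherwise disjoint from each other and from the disks. Let $\ell_i$ be the resulting counterclockwise loop around $\Delta_i$. We number the disks so that running through $\ell_m,\dots,\ell_1$, in this order, is homotopic to $\partial(\CP^1-\Int\Delta_0)$.

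Since $T_1\cdots T_m=1$, there is a local system $\cL$ on $\CP^1-\{t_1,\dots,t_m\}$ with stalk $\Lambda$ at $t_*$ and parallel transport $T_i$ along $\ell_i$. Over the punctured disk $\Delta_i-\{t_i\}$, the sections $\delta_a$ and $\gamma_a-\tau_a\delta_a$ of $\cL\otimes\mathcal O$ are single-valued, where $\tau_a$ is defined as in Section \ref{local} with $r=r_i$. Declaring them to be a frame over $\Delta_i$, we extend $\cL\otimes\mathcal O$ to a holomorphic vector bundle $\cV$ on $\CP^1$. Away from the $t_i$, it makes sense to say that a plane in $\cV_t$ belongs to $\cD$.

Fix an $\epsilon$ for which Lemma \ref{perturb} holds for all $r$. We call a holomorphic subbundle $F\subset\cV$ of rank $g$, defined over a set containing $\Delta_1,\dots,\Delta_m$, \emph{admissible} if:
\begin{enumerate}
\item $F_t\in\cD$ whenever $t\notin\Int\Delta_1\cup\dots\cup\Int\Delta_m$;
\item over each $\Delta_i$ with $i\geq1$, it is spanned by sections $\gamma_a-\tau_a\delta_a-\sum_b\beta_{ab}(s)\,\delta_b$, where the vectors $\beta_a=(\beta_{ab})_b$ are holomorphic and $|\beta_a|<\epsilon$.
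\end{enumerate}
Over a compact set, these conditions are stable under uniformly small holomorphic perturbations.

\begin{proposition}\label{periods}
There is an admissible subbundle defined over all of $\CP^1$.
\end{proposition}

The proof uses rational curves in $\cD$. Let $\cN$ be the set of endomorphisms $E$ of $\Lambda_\C$ of rank two with $E^2=0$. Suppose that $E\in\cN$ and that $F$ is a $g$-plane with
\begin{equation}\label{transv}
F+\ker E=\Lambda_\C,\qquad F\cap\im E=0.
\end{equation}
Choose a basis $f_1,\dots,f_g$ of $F$ with $f_a\in\ker E$ for $a\geq3$. Then
$$\Psi(\lambda,E,F)=(1+\lambda E)F=\vspan\{f_1+\lambda Ef_1,\ f_2+\lambda Ef_2,\ f_3,\dots,f_g\}$$
extends to $\lambda\in\CP^1$, holomorphically in all three variables, because $f_1,\dots,f_g,Ef_1,Ef_2$ are independent. We call $(E,F)$ a \emph{good pair} if \eqref{transv} holds and $\Psi(\lambda,E,F)\in\cD$ for every $\lambda\in\CP^1$. Good pairs form an open set, which is invariant under $\GL^+(\Lambda_\R)$.

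\begin{lemma}\label{span}
For each $F\in\cD$, the elements $E$ such that $(E,F)$ is good span $\mathfrak{sl}(\Lambda_\C)$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_g$ be a basis of $F$, so that the $f_a$ and $\bar f_a$ form a basis of $\Lambda_\C$. Put $Ef_1=\bar f_2$ and $Ef_2=-\bar f_1$, and let $E$ kill the other basis vectors. The spanning vectors of $\Psi(\lambda,E,F)$ displayed above, together with their conjugates, have determinant $(1+|\lambda|^2)^2$ in this basis. For $\lambda=\infty$ we get the plane $\vspan\{\bar f_1,\bar f_2,f_3,\dots,f_g\}$, which is also transverse to its conjugate. By connectedness the whole curve, a twistor conic, lies in $\cD$. So $(E,F)$ is good.

The elements in question thus form a non-empty open subset of the connected complex manifold $\cN$, and so they have the same span as $\cN$. That span is a non-zero subspace of $\mathfrak{sl}(\Lambda_\C)$ invariant under conjugation, hence it is everything.
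\end{proof}

Write $A(\eta)=\{z\in\C\mid 1-\eta\leq|z|\leq1+\eta\}$. A real-analytic loop $F\colon S^1\to\cD$ extends holomorphically to $A(\eta)$ for small $\eta>0$. We say that it is \emph{fillable} if, for some such $\eta$, there are holomorphic maps $G_\nu\colon B^2(1+\eta)\to\cD$ which converge to $F$ uniformly on $A(\eta)$ and whose images lie in one compact subset of $\cD$. This property persists when $\eta$ is decreased.

\begin{lemma}\label{fill}
Every real-analytic loop in $\cD$ is fillable.
\end{lemma}

\begin{proof}
We first treat one elementary move. Let $F$ be fillable, and let $w\colon S^1\to\C$ and $h\colon S^1\to\GL^+(\Lambda_\R)$ be real-analytic. Put $E(z)=h(z)E_0h(z)^{-1}$ with $E_0\in\cN$, and suppose that $(E(z),F(z))$ is good for every $z\in S^1$. We claim that the loop $(1+wE)F$ is fillable.

Decrease $\eta$ so that all these data extend holomorphically to $A(\eta)$, with $h$ invertible and the pairs good there. Approximate $h$ on $A(\eta)$ by Laurent polynomials $h_\nu$, and put $E_\nu=h_\nu E_0h_\nu^{-1}$. For large $\nu$ this is a rational matrix function without poles on $A(\eta)$, and it converges to $E$ there. Let $P_\nu$ be a polynomial, with all zeros in $\{|z|<1-\eta\}$, such that $P_\nu E_\nu$ has no poles in $B^2(1+\eta)$.

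The compact sets $B^2(1-\eta)$ and $A(\eta/2)$ are disjoint. Apply Runge's theorem to the function equal to $0$ near the first and to $w/P_\nu$ near the second, and multiply the result by $P_\nu$. We get a rational function $\lambda_\nu$ with
$$\|\lambda_\nu E_\nu\|\leq1/\nu\ \text{ on } B^2(1-\eta),\qquad |\lambda_\nu-w|\leq1/\nu\ \text{ on } A(\eta/2).$$
Set $G_\nu'=(1+\lambda_\nu E_\nu)G_\nu$. On $B^2(1-\eta)$ this map is uniformly close to $G_\nu$. On $A(\eta)$ it equals $\Psi(\lambda_\nu,E_\nu,G_\nu)$, and for large $\nu$ the pairs $(E_\nu,G_\nu)$ stay in a fixed compact set of good pairs. Hence $G'_\nu$ extends holomorphically across the poles of $\lambda_\nu$, and for large $\nu$ its image lies in a fixed compact subset of $\cD$. Finally, $G_\nu'\to(1+wE)F$ on $A(\eta/2)$. This proves the claim.

Constant loops are fillable, so it is enough to reach every loop from a constant one by such moves. Fix $F_*\in\cD$ and let $d=g^2=\dim_\C\cD$. By Lemma \ref{span} there are $E^1,\dots,E^d\in\cN$, each forming a good pair with $F_*$, such that
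$$\Phi(w_1,\dots,w_d)=(1+w_dE^d)\cdots(1+w_1E^1)F_*$$
maps a small polydisk about $0$ biholomorphically onto a neighborhood $O$ of $F_*$. We can assume that each $E^j$ forms a good pair with every point of $O$.

Given a real-analytic loop $F$, choose a real-analytic frame of it. This is possible because complex vector bundles over $S^1$ are trivial. Sending the real and imaginary parts of a basis of $F_*$ to those of the frame, we get a real-analytic loop $h$ in $\GL^+(\Lambda_\R)$ with $F=hF_*$. Multiplying one vector of the frame by $z$ changes the class of $h$ in $\pi_1(\GL^+(\Lambda_\R))=\Z/2$. So we can take $h$ to be null-homotopic.

Subdividing and approximating a null-homotopy, we find real-analytic loops $1=h^0,h^1,\dots,h^l=h$ in $\GL^+(\Lambda_\R)$ such that $(h^k)^{-1}h^{k+1}F_*$ stays in $O$. Write this last loop as $\Phi(w(z))$, with $w$ real-analytic. The loops
$$h^k\,\Phi(w_1,\dots,w_j,0,\dots,0),\qquad j=0,\dots,d,$$
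lead from $h^kF_*$ to $h^{k+1}F_*$. Each is obtained from the previous one by an elementary move with $E=h^kE^j(h^k)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{periods}]
Fix a holomorphic trivialization of $\cV$ over $\C$. Let $Z\subset\C$ be the union of $\Delta_1,\dots,\Delta_m$ and the arcs joining them to $t_*$. Over each $\Delta_i$ take the $g$ sections $\gamma_a-\tau_a\delta_a$. For $s\neq0$ they span a plane in $\cD$, because the chosen bases are positive. Since $\cD$ and $\GL(g,\C)$ are connected, they extend continuously along the arcs as frames of planes in $\cD$. The complement of $Z$ is connected, so Mergelyan's theorem approximates these sections on $Z$ by polynomial ones. We obtain an admissible subbundle $F^+$ over a neighborhood of $Z$.

By the Riemann mapping theorem, $\CP^1-Z$ is a disk $\{|z|<R\}$ with $z(\infty)=0$. Rescale $z$ so that $R>1$ and $F^+$ is admissible on a neighborhood of $\CP^1-\{|z|<1\}$. Over this disk we trivialize $\cL$, and then $F^+$ restricts on $|z|=1$ to a real-analytic loop in $\cD$. Take a small $\eta$ and maps $G_\nu$ as provided by Lemma \ref{fill}, and put
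$$A_-=\{|z|\leq1+\eta\},\qquad A_+=\CP^1-\{|z|<1-\eta\},\qquad A=A_-\cap A_+.$$
Over $A$, write $G_\nu$ as the graph of a homomorphism from $F^+$ to a fixed holomorphic complement. This gives holomorphic automorphisms $c_\nu$ of $\cV|_A$ with $G_\nu=c_\nu F^+$ and $c_\nu\to1$ uniformly. We will factor $c_\nu$ so as to glue $G_\nu$ to $F^+$.

For $S=A,A_-,A_+$, let $\cA(S)$ be the Banach algebra of continuous sections of $\End\cV$ over $S$ that are holomorphic in the interior. We have $\End\cV=\mathcal O\oplus\End_0\cV$, the second summand being the traceless part. Choose a reduced divisor $P$ in $\{1+\eta<|z|<R\}$, of degree so large that $H^1(\CP^1,\End_0\cV\otimes\mathcal O(P))=0$. As $H^1(\CP^1,\mathcal O)=0$ too, every $\alpha\in\cA(A)$ can be written as
$$\alpha=\alpha_-+\sum_{p\in P}\frac{R_p}{t-p}+\alpha_+,$$
with $\alpha_\pm$ holomorphic in $\Int A_\pm$. Here the $R_p$ are traceless, and constant in the trivialization over $\C$. The equation itself shows that $\alpha_\pm$ are continuous up to the boundary.

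By Lemma \ref{span}, the traceless endomorphisms of $\cV_p$ have a basis whose elements form good pairs with $F^+_p$. List these basis elements, for all $p\in P$, as $E_1,\dots,E_k$, and the corresponding points as $p_1,\dots,p_k$. Then the operator
\begin{equation}\label{operator}
\cA(A_-)\oplus\C^k\oplus\cA(A_+)\to\cA(A),\qquad(\alpha_-,b,\alpha_+)\mapsto\alpha_-+\sum_j\frac{b_jE_j}{t-p_j}+\alpha_+
\end{equation}
is onto. Surjectivity and goodness are open conditions. So, after moving the $p_j$ slightly, we can also assume that they are distinct.

Now \eqref{operator} is the derivative at the origin of the smooth map
$$(\alpha_-,b,\alpha_+)\mapsto\exp(\alpha_-)\,\prod_j\Big(1+\frac{b_jE_j}{t-p_j}\Big)\,\exp(\alpha_+).$$
By the surjective mapping theorem \cite{Gr50}, this map sends neighborhoods of the origin onto neighborhoods of $1$. Hence, for large $\nu$, the element $c_\nu$ is the image of a triple $(\alpha_-,b,\alpha_+)$ that tends to zero as $\nu\to\infty$. The two formulas
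$$F=\exp(-\alpha_-)\,G_\nu\ \text{ on } A_-,\qquad F=\prod_j\Big(1+\frac{b_jE_j}{t-p_j}\Big)\exp(\alpha_+)\,F^+\ \text{ on } A_+$$
agree on $A$. We check that they define an admissible subbundle when $\nu$ is large.

On $A_-$ the values of $F$ lie in $\cD$, because those of the $G_\nu$ lie in one compact subset of $\cD$. Next, fix disjoint small closed disks about the $p_j$, contained in $\{1+\eta<|z|<R\}$, such that $(E_j,F^+_t)$ is good on the $j$-th disk. Outside these disks, $F$ converges to $F^+$ uniformly on $A_+$. On the $j$-th disk we have
$$F=c'\,\Psi\Big(\frac{b_j}{t-p_j},\,E_j,\,c''F^+\Big),$$
where $c'$ and $c''$ collect the other factors, which are holomorphic there and tend uniformly to $1$. So $F$ extends holomorphically across $p_j$, and its values approach a fixed compact subset of $\cD$.
\end{proof}

We can now define the manifold $X=X_{g+1}$. Let $F$ be given by Proposition \ref{periods}. The tori $\cV_t/(F_t+\cL_t)$ form a holomorphic family over $\CP^1-\{t_1,\dots,t_m\}$. Over $\Delta_i$, identify $\cV/F$ with $\C^g$ by sending $\delta_a$ to $u_a$. Then $\cL$ becomes the lattice \eqref{lattice}, so the family is completed at $t_i$ by $N_{r_i}(\beta)$.

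Finally, we perform a logarithmic transformation of multiplicity one at $\infty$. Let $s_0$ be a coordinate centered at $\infty$ with $\Delta_0=\{|s_0|\leq1\}$, and regard $e_0$ as a section of $\cL$ over $\Delta_0$. Translation by
\begin{equation}\label{twist}
\frac{\log s_0}{2\pi i}\,e_0
\end{equation}
is a single-valued holomorphic automorphism of the family over $\Delta_0-\{\infty\}$. We use it to reglue the family over $\Delta_0$ to the family over $\C$. The result is a closed complex $(g+1)$-manifold $X$ with a holomorphic map $f\colon X\to\CP^1$.

\section{The topology of $X_3$ and $X_4$}\label{topo}

Let $\kk$ be a field and $V=\Lambda\otimes\kk$. We first record how $\Gamma$ acts on the homology of a fiber.

\begin{lemma}\label{invariants}
The group $\Gamma$ has no non-zero invariants in $\ext^qV$ for $1\leq q\leq2g-2$. Its coinvariants in $\ext^qV$ have dimension one for $q=1$ and vanish for $2\leq q\leq2g-2$.
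\end{lemma}

\begin{proof}
Let $V_0$ be the span of $e_1,\dots,e_{2g-1}$, and let $0<j<2g-1$. Every basis monomial of $\ext^jV_0$ contains some $e_a$ and omits some $e_b$ with $b\geq1$. So it is of the form $(1+E_{ab})y-y$, where $y$ is obtained from it by replacing $e_a$ with $e_b$. Hence $\SL(2g-1,\Z)$ has no coinvariants in $\ext^jV_0$, and by duality it has no invariants either.

Since $\ext^qV\cong\ext^qV_0\oplus\ext^{q-1}V_0$ under this subgroup, the statements for $q\geq2$ follow. For $q=1$ the coinvariants are $V/V_0$. An invariant vector must be a multiple of $e_0$, and $1+E_{10}$ moves $e_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Put $U=f^{-1}(\CP^1-\Int\Delta_0)$ and $\Sigma=f^{-1}(t_*)$.

We start with the fundamental group. The complement of the singular fibers in $U$ is a torus bundle with a section, and its fundamental group surjects onto $\pi_1(U)$. The lifts of the loops $\ell_i$ to the zero section die in $U$, because this section extends over the whole disk. By Lemma \ref{group}, $\pi_1(U)$ is therefore a quotient of the coinvariants of $\Gamma$ in $\Lambda$, and so it is generated by $e_0$.

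The map $\pi_1(U)\to\pi_1(X)$ is onto, since $U$ is a deformation retract of $X-f^{-1}(\infty)$. By \eqref{twist}, the zero section of the piece over $\Delta_0$ is a disk whose boundary represents $e_0^{\pm1}$ in $\pi_1(U)$. Hence $X$ is simply connected.

Now take homology with coefficients in $\kk$, so that $H_q(\Sigma)=\ext^qV$. The space $U$ deformation retracts onto $f^{-1}(Z)$, where $Z$ is the union of $\Delta_1,\dots,\Delta_m$ and the arcs. By excision and Lemma \ref{perturb},
$$H_{q+1}(U,\Sigma)\cong\bigoplus_iH_{q+1}(N_{r_i},\Sigma).$$
Moreover $H_{q+2}(X,U)\cong\ext^qV$, since $f$ is a smoothly trivial bundle over $\Delta_0$. So the $q$-th row of the first page of the spectral sequence of the filtration $\Sigma\subset U\subset X$ is
\begin{equation}\label{row}
\ext^qV\xrightarrow{\ \partial_2\ }\bigoplus_iH_{q+1}(N_{r_i},\Sigma)\xrightarrow{\ \partial_1\ }\ext^qV.
\end{equation}
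Its terms have total degrees $q+2$, $q+1$ and $q$.

For $x\in H_q(\Sigma)$, let $[\ell_i,x]$ be the relative class swept out by transporting $x$ along $\ell_i$. It lies in the $i$-th summand, and $\partial_1[\ell_i,x]=T_ix-x$. So the cokernel of $\partial_1$ is a quotient of the coinvariants of $\Gamma$.

Up to sign, $\partial_2x$ is the class swept out by $x$ along $\partial\Delta_0$, that is,
$$\partial_2x=\pm\sum_i[\ell_i,\,T_{i+1}\cdots T_mx].$$
If this vanishes, then so does each summand. Applying $\partial_1$ to the summands for $i=m,\dots,1$ in turn, we find that every $T_i$ fixes $x$. So the kernel of $\partial_2$ consists of invariants of $\Gamma$.

We go through the rows, using \eqref{ranks} and Lemmas \ref{homology} and \ref{invariants}.

For $q=1$, the map $\partial_2$ has rank $2g$, and $\partial_1$ has rank at least $2g-1$. The middle term of \eqref{row} has dimension at most $\sum r_i=4g-1$. Therefore $E^2_{2,1}=E^2_{1,1}=0$ and $E^2_{0,1}\cong\kk$.

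For $q=0$, the middle term vanishes and $E^2_{2,0}\cong\kk$. Since $H_1(X)=0$, the differential $E^2_{2,0}\to E^2_{0,1}$ is onto, and so it is an isomorphism.

For $q=2$, the map $\partial_1$ is onto, that is, $E^2_{0,2}=0$. Together with the previous two rows, this gives $H_2(X)=0$.

Suppose now that $g=3$. For $q=2$, both $\partial_2$ and $\partial_1$ have rank $15$, while the middle term has dimension at most
$$\sum_i r_i(5-r_i)=5\cdot6=30.$$
Hence $E^2_{1,2}=0$. For $q=3$ the map $\partial_1$ is onto, so $E^2_{0,3}=0$. We have already seen that $E^2_{2,1}=0$. Thus $H_3(X)=0$.

Since $\kk$ is arbitrary, $H_j(X;\Z)=0$ for $1\leq j\leq g$. By the Hurewicz theorem, $X_{g+1}$ is $g$-connected. Its middle homology is free by Poincar\'e duality, and $\chi(X_{g+1})=g!$ by \eqref{euler} and \eqref{ranks}. It follows that $X_3$ is a homotopy $6$-sphere and that $b_4(X_4)=4$. In both cases the piece $N_g(\beta)$ over $\Delta_1$ contains a smooth rational curve.
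\end{proof}

\section{The key Lemma and the proof of the Main Theorem}\label{final}

By a \emph{Stein domain} we mean a compact complex manifold with boundary carrying a strictly plurisubharmonic function that has the boundary as a regular maximal level set. The following lemma turns highly connected closed manifolds into pseudoconcave balls.

\begin{lemma}\label{key}
Let $X$ be a closed $(n-1)$-connected complex $n$-manifold with $n\geq3$, and let $C\subset X$ be a smooth compact complex curve. Then there is a smoothly embedded closed $2n$-ball $B\subset X$ such that $C\subset\Int B$ and $X-\Int B$ is a Stein domain.
\end{lemma}

We use the ambient form of Eliashberg's existence theorem. It is obtained by the method of \cite[Theorem 1.3.6]{El90}. See \cite[Chapters 8 and 13]{CiE12} for a full treatment, and \cite[Sections 3 and 4]{Go08} for a survey.

\begin{theorem}[Eliashberg]\label{eliashberg}
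Let $W$ be a compact domain with smooth boundary in a complex manifold of dimension $n\geq3$. Suppose that $W$ has a handle decomposition with all indices at most $n$. Then the identity of $W$ is isotopic, through smooth embeddings $W\to W$, to an embedding whose image is a Stein domain for the ambient complex structure.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{key}]
Since $X$ is $2$-connected, the inclusion of $C$ is homotopic to a smooth embedding into a coordinate chart. In real dimension at least six, homotopic embeddings of a closed surface are isotopic, by general position. By the isotopy extension theorem, $C$ therefore lies in the interior of a smooth closed ball $B_0\subset X$.

The manifold $W=X-\Int B_0$ and its boundary are simply connected. The reduced homology of $W$ is free and concentrated in degree $n$. As $2n\geq6$, Smale's theorem on minimal handle decompositions \cite{Sm62} shows that $W$ consists of one $0$-handle and some $n$-handles.

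Theorem \ref{eliashberg} moves $W$ onto a Stein domain $W'\subset W$, and this isotopy extends to an ambient isotopy of $X$. Hence $B=X-\Int W'$ is diffeomorphic to $B_0$ and contains it.
\end{proof}

\begin{proof}[Proof of Main Theorem]
(1) For odd $n=2a+1$, let $X$ be $S^n\times S^n$ with a complex structure of Calabi and Eckmann \cite{CE53}. It is a holomorphic bundle of elliptic curves $p\colon X\to\CP^a\times\CP^a$. For $n=4$ let $X=X_4$, and for $n=6$ let $X=X_3\times X_3$. In each case $X$ is $(n-1)$-connected and contains a smooth compact curve $C$.

Let $B$ be the ball given by Lemma \ref{key}. It is of Calabi-Eckmann type because it contains $C$. Its boundary is also the boundary of the Stein domain $X-\Int B$. So $\partial B$ is strictly pseudoconcave, and the contact structure of complex tangencies is Stein fillable. In particular it is not overtwisted \cite{BEM15}.

For $n=3$ we can instead remove from $X_3$ a round open coordinate ball disjoint from a rational curve. What remains is diffeomorphic to $B^6$ by the $h$-cobordism theorem, and its boundary is the standard contact sphere.

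Conversely, suppose that a strictly pseudoconcave ball $B$ is bounded by the standard contact sphere. Composing with complex conjugation if necessary, we can assume that the contactomorphism respects the co-orientations defined from the pseudoconvex side. The two complex structures on the contact hyperplanes are then compatible with the same conformal symplectic structure, and so they are homotopic. Gluing the unit ball of $\C^n$ to $B$ thus gives an almost complex homotopy $2n$-sphere. Its top Chern number is $2$, and by Bott's integrality theorem this number is divisible by $(n-1)!$. Hence $n=3$.

(2) Let $n=2a+2\geq4$. By part (1), the Calabi-Eckmann manifold $X=S^{n-1}\times S^{n-1}$ contains a strictly pseudoconcave ball $B'$ with a compact curve in its interior. Let $\rho$ be the function on $B'$ that corresponds to $|x|^2-1$ under a diffeomorphism with the unit ball of $\R^{2n-2}$.

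Let $L$ be the pull-back of $\mathcal O(k,k)$ by $p\colon X\to\CP^a\times\CP^a$, with the Fubini-Study metric. In a local holomorphic fiber coordinate $y$, this metric is $\|w\|^2=|y|^2e^{-k\psi}$. The complex Hessian $H_\psi$ is globally defined, semipositive and independent of $k$, and its kernel is $\ker dp$. Put
$$B=\{w\in L|_{B'}\mid\|w\|^2+\rho\leq0\}.$$
A smooth unitary trivialization of $L|_{B'}$ identifies $B$ with the unit ball of $\R^{2n}$. The zero section contains a compact curve, so $B$ is of Calabi-Eckmann type.

At a boundary point with $w=0$, the Levi form restricts to that of $\partial B'$, which is negative definite on a space of dimension $n-2$. Where $w\neq0$, we use the defining function $\log|y|^2-k\psi-\log(-\rho)$. The complex tangent space projects isomorphically onto the tangent space of $B'$, and the Levi form becomes
$$v\mapsto-kH_\psi(v)+\frac{H_\rho(v)}{|\rho|}+\frac{|\partial\rho(v)|^2}{\rho^2}.$$
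Over a small collar of $\partial B'$, this form is negative definite on the hyperplane $\ker\partial\rho$ for every $k\geq0$. Outside the collar, the last two terms are uniformly bounded. So for large $k$ the form is negative definite there on a fixed smooth complex subbundle complementary to $\ker dp$. Both subspaces have dimension $n-2$, as required.
\end{proof}

\end{document}
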